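\documentclass[12pt,openany]{book}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Mag}{{\mathcal Mag}}
\newcommand{\Cmg}{{\mathcal Cmg}}
\newcommand{\ld}{\backslash}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Mlt}{Mlt}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}

\title{On primitive elements and the dimension series\\ of loops and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

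\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

Lie polynomials became a tool of discrete group theory through the work of Magnus \cite{Ma} and Witt \cite{Wi}. The lower central quotients of a free group form the free Lie ring, that is, the ring of primitive elements of $\Z\langle X\rangle$. An element $g$ of the free group lies in the $n$-th term $\gamma_n$ exactly when $g-1$ lies in the $n$-th power of the augmentation ideal.

For an arbitrary group the latter condition defines the dimension subgroup $D_n$. With coefficients in a field of characteristic $p$, it was determined by Jennings \cite{Je} and Lazard \cite{La}. Over $\Z$ it can be larger than $\gamma_n$ (Rips \cite{Ri}), and every prime occurs in the torsion of the quotients $D_n/\gamma_n$ (Bartholdi and Mikhailov \cite{BM}). Sjogren \cite{Sj} proved that the exponent of $D_{n+1}/\gamma_{n+1}$ divides
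\begin{equation*}
\prod_{k=1}^{n-1}\lcm(1,\ldots,k)^{\binom{n-1}{k}}.
\end{equation*}

\bigskip

Without associativity, groups become loops, and Lie polynomials become the primitive elements of the free $\Mag$-algebra. In characteristic $0$, Holtkamp \cite{Ho} described the operad $\Prim\Mag$ by a Poincar\'e-Birkhoff-Witt theorem and expressed its dimensions by the $\log$-Catalan numbers $c'_n=1,1,4,13,46,\ldots$ Its algebras are the Sabinin algebras, see \cite{SU}, \cite{PI}.

The lower central series that fits this theory is Mostovoy's commutator-associator series $\gamma_nL$ of a loop $L$. In \cite{M1} he raised two problems: to compare it with the dimension series, and to identify the algebraic structure on $\bigoplus\gamma_nL/\gamma_{n+1}L$.

Both have been answered up to torsion. Mostovoy and P\'erez-Izquierdo \cite{MP} obtained a Sabinin algebra from the dimension series over a field of characteristic $0$. Mostovoy \cite{M2} showed that the terms of this series are the isolators of the $\gamma_nL$. With Shestakov \cite{MPS}, they proved that free loops are residually torsion-free nilpotent. These results do not decide whether a free nilpotent loop has torsion, and they do not apply in characteristic $p$.

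\bigskip

In this work we prove the theorems of Magnus-Witt, Sjogren and Jennings-Lazard for loops.

For the free loop $F$ on a set $X$ we show in Theorem (\ref{thmmagnus}) that
\begin{equation*}
\gamma_nF=D_nF\qquad\text{and}\qquad
\bigoplus_{n\geq1}\gamma_nF/\gamma_{n+1}F\ \cong\ \Prim\Z\{X\}.
\end{equation*}
If $X$ has $m$ elements, the $n$-th quotient is therefore free abelian of rank
$\frac1n\sum_{d\mid n}\mu(n/d)\,c'_d\,m^d$.
The theorem also determines the identities that hold in $\bigoplus\gamma_nL/\gamma_{n+1}L$ for all loops $L$.

For an arbitrary loop we show in Theorem (\ref{thmexponent}) that $D_{n+1}L/\gamma_{n+1}L$ has a central series whose factors are annihilated by $\lcm(1,\ldots,n)$. For a group $G$ the theorem says that
\begin{equation*}
g^{\lcm(1,\ldots,n)}\in\gamma_{n+1}G\qquad\text{for all } g\in D_{n+1}G.
\end{equation*}
Thus every prime power dividing the exponent is at most $n$. As far as we know, this is new for groups as well. In Sjogren's bound, which is the best general one known to us, the power of each fixed prime grows doubly exponentially with $n$. (His bound is smaller for the first few $n$, and it excludes the prime $p=n$.)

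In characteristic $p$ we show in Theorem (\ref{thmjennings}) that the $n$-th dimension subloop of any loop is the normal subloop generated by the right-normed $p^e$-th powers of the elements of $\gamma_iL$, for $ip^e\geq n$.

All Hopf algebras in this work are cocommutative. The classification of non-cocommutative $\Mag$-Hopf algebras proposed at the end of \cite{Ho} is not treated.

\bigskip

For groups, one proves the Magnus-Witt theorem by checking the axioms of a Lie ring on $\bigoplus\gamma_n/\gamma_{n+1}$. For loops there are infinitely many operations, and we avoid their relations altogether. We show that $F/\gamma_{n+1}F$ is a central extension of $F/\gamma_nF$ with a polynomial factor set. A factor set of a loop is not subject to a cocycle condition, so its coefficients can be lifted to a free abelian group. This excludes torsion.

Several classical ideas enter. Polynomial coordinates on nilpotent groups are due to P.~Hall \cite{Ha}, and polynomial factor sets were used for dimension subgroups by Passi \cite{Pa}. Higman \cite{Hi} studied free loops by central extensions with unconstrained factor sets. Our cubes are the loop version of the cube groups of Host and Kra \cite{HK}, used for polynomial maps as in \cite{GT}.

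\bigskip

The text is organized as follows. Chapter 1 recalls the two series and the Magnus map. In Chapter 2 we introduce polynomial maps with values in a loop and construct coordinates, see Proposition (\ref{propcoord}). Free loops are the subject of Chapter 3. In Chapter 4 we pass to arbitrary loops, first with integer coefficients and then in characteristic $p$.

\chapter{Basic concepts}

\section{The commutator-associator series}

A loop is a set $L$ with a multiplication and a two-sided unit $1$, such that all left and right multiplications are bijective. We write $\lambda_g(h)=gh$ and $g\ld h=\lambda_g^{-1}(h)$. The symbol $\lambda$ is also used for left multiplications in rings, which are not assumed to be associative. For $t\in\Z$ we put $g^{[t]}=\lambda_g^t(1)$.

A subloop is normal if it is the kernel of a homomorphism. An element is central if it commutes and associates with all elements. Central subloops are normal abelian groups, and we often write them additively. The free loop on $X$ is denoted by $F(X)$.

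\begin{defn}(see \cite{M1})

The \emph{basic operations} are the commutator $(ba)\ld(ab)$, the associator $(a(bc))\ld((ab)c)$, and the iterated deviations of the associator. Here, if $A(a)$ is an operation regarded as a function of one of its arguments, its deviation in this argument is
\begin{equation*}
\bigl(A(a)A(a')\bigr)\ld A(aa').
\end{equation*}

Let $\gamma_0L=\gamma_1L=L$. For $n\geq2$, let $\gamma_nL$ be the normal subloop generated by all $\omega(g_1,\ldots,g_l)$, where $\omega$ is a basic operation, $g_i\in\gamma_{d_i}L$, $1\leq d_i<n$, and $\sum d_i\geq n$. We put $\gr_nL=\gamma_nL/\gamma_{n+1}L$.

A \emph{basic word} is a letter, or a basic operation applied to basic words. Its length and its multi-degree count the occurrences of letters.
\end{defn}

\begin{remark}\label{remmostovoy}
By induction, a basic word becomes $1$ if one of its letters is replaced by $1$. Homomorphisms map $\gamma_n$ into $\gamma_n$, and surjective ones map it onto $\gamma_n$. For a group, $\gamma_n$ is the lower central series.

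We use the following facts from \cite{M1} (see the discussion after the definition there, and the proof of Theorem 2).
\begin{itemize}
\item[(i)] Every basic operation maps $\gamma_{d_1}L\times\ldots\times\gamma_{d_l}L$ into $\gamma_{d_1+\ldots+d_l}L$, and $\gr_nL$ is central in $L/\gamma_{n+1}L$.
\item[(ii)] The basic operations induce multilinear operations on $\gr L=\bigoplus_{n\geq1}\gr_nL$.
\item[(iii)] If $L$ is generated by $Y$, then the abelian group $\gr_nL$ is generated by the classes of the basic words of length $n$ in $Y$. It is finitely generated if $Y$ is finite.
\end{itemize}
\end{remark}

\begin{lemma}\label{lemcover}
Let $Y_1,\ldots,Y_k$ be subsets of $Y$. Let $e_i$ be the endomorphism of $F(Y)$ which sends the letters of $Y_i$ to $1$ and fixes the others. Assume that $v\in F(Y)$ fulfills $e_i(v)=1$ for all $i$.

Then, for every $N$, the element $v$ lies in the subloop generated by $\gamma_NF(Y)$ and by those basic words that contain a letter from each $Y_i$.
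\end{lemma}

\begin{proof}
Call these basic words covering, and let $v\in\gamma_jF(Y)$. The operator $\prod_i(\mathrm{id}-e_i)$ on $\gr_jF(Y)$ fixes the class of $v$. It fixes the class of a covering word and annihilates that of any other basic word. By (\ref{remmostovoy})(iii), the class of $v$ is thus also the class of an element $u$ of the subloop generated by the covering words of length $j$.

Now $u\ld v\in\gamma_{j+1}F(Y)$ and $e_i(u\ld v)=1$ for all $i$, so we can repeat the step.
\end{proof}

\section{Loop algebras and the Magnus map}

\begin{defn}
For a commutative associative ring $R$, let $RL$ be the loop algebra and $I$ its augmentation ideal. The ideal $I^n$ is spanned by the products
\begin{equation*}
T(g_1-1,\ldots,g_n-1),\qquad g_i\in L,
\end{equation*}
where $T$ runs through the planar binary trees with $n$ leaves, that is, through all bracketings. We have $I^aI^b\subseteq I^{a+b}$. The $n$-th \emph{dimension subloop} is
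\begin{equation*}
D_n(L,R)=\{g\in L:\ g-1\in I^n\},\qquad D_nL=D_n(L,\Z).
\end{equation*}

Let $R\{X\}$ be the free unitary $\Mag$-algebra over $R$, let $\m$ be its augmentation ideal, and let $R\{\{X\}\}$ be its completion. The co-addition $\Delta_a:R\{X\}\to R\{X\}\otimes R\{X\}$ is the algebra homomorphism with $\Delta_a(x)=x\otimes1+1\otimes x$ for $x\in X$. We denote the module of primitive elements of degree $n$ by $\Prim_nR\{X\}$.
\end{defn}

\begin{remark}\label{remmagnus}
The set $1+\m\subset\Z\{\{X\}\}$ is a loop, with $(1+u)\ld v=\sum_k(-\lambda_u)^k(v)$ and a similar right division. The \emph{Magnus map} is the homomorphism
\begin{equation*}
M:F(X)\to1+\m,\qquad x\mapsto1+x.
\end{equation*}
By the same formulas $1+I/I^N$ is a loop, and $D_NL$ is the kernel of $L\to1+I/I^N$. The value of a word $v$ at elements $1+u_i$ of this loop is obtained by substituting the $u_i$ into the series $M(v)$.

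For a basic operation $\omega$, the series $M(\omega)-1$ vanishes when one variable is set to $0$. Hence each of its monomials contains every variable, and $\omega$ maps $D_{d_1}L\times\ldots\times D_{d_l}L$ into $D_{d_1+\ldots+d_l}L$. By induction (cf.\ \cite{MP}),
\begin{equation*}
\gamma_nL\subseteq D_nL\subseteq D_n(L,R).
\end{equation*}
\end{remark}

\begin{lemma}\label{lemtrunc}
For $F=F(X)$, the Magnus map induces isomorphisms $\Z F/I^N\cong\Z\{X\}/\m^N$. Thus $\bigoplus I^n/I^{n+1}=\Z\{X\}$, and the diagonal $\Delta(g)=g\otimes g$ induces the co-addition on this graded ring.
\end{lemma}

\begin{proof}
In the opposite direction we have the ring homomorphism given by $x\mapsto x-1$. One composite fixes the generators of $\Z\{X\}$. The other fixes the image of $F$, because two loop homomorphisms $F\to1+I/I^N$ that agree on $X$ are equal.

In terms of the variables, the diagonal is $x\mapsto x\otimes1+1\otimes x+x\otimes x$.
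\end{proof}

\chapter{Polynomial maps into loops}

In this chapter $Q$ is a loop with $\gamma_{n+1}Q=1$, where $n\geq1$.

\section{Cubes}

\begin{defn}
Let $\Omega$ be a finite set whose elements carry positive integer weights, and let $w(S)$ be the total weight of $S\subseteq\Omega$. The maps from the set of subsets of $\Omega$ to $Q$ form a loop under pointwise multiplication. For $g\in Q$ let
\begin{equation*}
g^S(U)=\begin{cases}g&:\ S\subseteq U\\ 1&:\ \text{else.}\end{cases}
\end{equation*}
A \emph{cube} on $\Omega$ is an element of the subloop generated by all $g^S$ with $S\subseteq\Omega$ and $g\in\gamma_{w(S)}Q$.
\end{defn}

\begin{lemma}\label{lemcube}
Let $q$ be a cube on $\Omega$ with all values in $\gamma_nQ$. If $w(\Omega)>n$, then
\begin{equation*}
\sum_{U\subseteq\Omega}(-1)^{\#(\Omega-U)}q(U)=0.
\end{equation*}
\end{lemma}

\begin{proof}
\begin{itemize}
\item[1)] Write $q=v(g_1^{S_1},\ldots,g_r^{S_r})$ with $g_s\in\gamma_{w(S_s)}Q$ and $v\in F(y_1,\ldots,y_r)$. Let $\ev$ be the homomorphism $y_s\mapsto g_s$. For $i\in\Omega$ put $Y_i=\{y_s: i\in S_s\}$, and let $e_i$ be as in Lemma (\ref{lemcover}). The $e_i$ are commuting idempotents, and
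\begin{equation*}
q(U)=\ev\Bigl(\bigl(\prod_{i\notin U}e_i\bigr)(v)\Bigr).
\end{equation*}
\item[2)] Put $\delta_i(u)=e_i(u)\ld u$. Let $v'$ be obtained from $v$ by applying each $\delta_i$, $i\in\Omega$, once, in some order. Then $\ev(v')$ is an iterated quotient of the values $q(U)$. These lie in an abelian group, so $\ev(v')$ is the alternating sum in question.
\item[3)] Since $e_j\delta_i=\delta_ie_j$ and $e_i\delta_i(u)=1$, we have $e_i(v')=1$ for all $i$. If a basic word contains a letter from each $Y_i$, then the sets $S_s$ belonging to its letters cover $\Omega$. By (\ref{remmostovoy})(i), its image under $\ev$ lies in $\gamma_{w(\Omega)}Q=1$. Lemma (\ref{lemcover}) with $N=n+1$ now gives $\ev(v')=1$.\qedhere
\end{itemize}
\end{proof}

\begin{defn}
Let the coordinates $t_1,\ldots,t_r$ of $\Z^r$ carry positive integer weights $w_1,\ldots,w_r$. For a multi-index $\alpha$ put $|\alpha|=\sum w_j\alpha_j$ and $\binom t\alpha=\prod\binom{t_j}{\alpha_j}$. A function $f$ from $\Z^r$ to an abelian group $A$ has \emph{degree} $\leq d$ if
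\begin{equation*}
f(t)=\sum_{|\alpha|\leq d}\binom t\alpha f_\alpha,\qquad f_\alpha\in A.
\end{equation*}

Let $\varepsilon_j$ be the unit vectors. A map $\varphi:\Z^r\to Q$ is called \emph{polynomial} if, for every $t\in\Z^r$, every finite set $\Omega$ and every map $j:\Omega\to\{1,\ldots,r\}$,
\begin{equation*}
U\mapsto\varphi\Bigl(t+\sum_{i\in U}\varepsilon_{j(i)}\Bigr)
\end{equation*}
is a cube on $\Omega$, where $i$ has the weight $w_{j(i)}$.
\end{defn}

\begin{remark}\label{remdegree}
By Newton's formula, $f$ has degree $\leq d$ if and only if all its iterated differences of total weight $>d$ vanish. For $A=\Z$ this means that $f$ is an integer-valued rational polynomial of weighted degree $\leq d$.

Consequently, for any $A$, the bound on the degree is preserved if each $t_j$ is replaced by an integer-valued function of degree $\leq w_j$ in new variables.
\end{remark}

\begin{lemma}\label{lempoly}
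\begin{itemize}
\item[(i)] The polynomial maps $\Z^r\to Q$ form a loop under pointwise multiplication.
\item[(ii)] If $\varphi$ is polynomial, $g\in\gamma_dQ$, and $f:\Z^r\to\Z$ has degree $\leq d$, then $t\mapsto\lambda_g^{f(t)}(\varphi(t))$ is polynomial.
\item[(iii)] A polynomial map with values in $\gamma_nQ$ has degree $\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) holds because the cubes form a loop, and (iii) follows from Lemma (\ref{lemcube}).

For (ii), write $f(t+\sum_{i\in U}\varepsilon_{j(i)})=\sum_{S\subseteq U}b_S$. The integer $b_S$ is an iterated difference of $f$ of weight $w(S)$, so $b_S=0$ for $w(S)>d$. Thus the function of $U$ given by the new map arises from the cube given by $\varphi$ by applying the operators $(\lambda_{g^S})^{b_S}$ with $w(S)\leq d$. Each of these $g^S$ is a cube.
\end{proof}

\section{Coordinates}

\begin{defn}\label{defcoord}
Assume that $\gr_iQ$ is free abelian of finite rank for all $i<n$. Choose elements $g_1,\ldots,g_k$ with weights $w_1\leq\ldots\leq w_k<n$, such that those of weight $i$ lie in $\gamma_iQ$ and represent a basis of $\gr_iQ$. For $a\in\Z^k$ put
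\begin{equation*}
s(a)=\lambda_{g_k}^{a_k}\cdots\lambda_{g_1}^{a_1}(1).
\end{equation*}
The $g_j$ of weight $n-1$ are central modulo $\gamma_nQ$. By induction on $n$, every element of $Q$ is therefore uniquely of the form $s(a)z$ with $a\in\Z^k$ and $z\in\gamma_nQ$. We call $(a,z)$ its coordinates.
\end{defn}

\begin{proposition}\label{propcoord}
In the situation of (\ref{defcoord}), the multiplication of $Q$ is
\begin{equation*}
(a,z)(b,z')=\bigl(m(a,b),\ z+z'+f(a,b)\bigr),\tag{$*$}
\end{equation*}
where $m_j$ has degree $\leq w_j$, the factor set $f$ has degree $\leq n$, and $f(a,0)=f(0,b)=0$. Here $a_j$ and $b_j$ have the weight $w_j$.
\end{proposition}

\begin{proof}
\begin{itemize}
\item[1)] We show by induction on $n$ that, for every polynomial map $\varphi(t)=s(a(t))z(t)$, the function $a_j$ has degree $\leq w_j$ and $z$ has degree $\leq n$.

For $n=1$ there are no $a_j$. For $n>1$ the image of $\varphi$ in $Q/\gamma_nQ$ is polynomial. Its coordinates are the $a_j$ with $w_j<n-1$, together with $\sum_{w_j=n-1}a_jg_j\in\gr_{n-1}Q$. Thus the induction hypothesis gives the assertion for all $a_j$.

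By Lemma (\ref{lempoly})(ii), the map $s(a(t))$ is polynomial. Hence so is $z(t)=s(a(t))\ld\varphi(t)$, and $z$ has degree $\leq n$ by Lemma (\ref{lempoly})(iii).
\item[2)] By Lemma (\ref{lempoly}), the map $(a,b)\mapsto s(a)s(b)$ on $\Z^{2k}$ is polynomial. We apply 1) to it, and use that $s(0)=1$ and that $\gamma_nQ$ is central.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lemkill}
Let $m$ be a loop multiplication on $\Z^k$ with unit $0$, such that $m_j$ has degree $\leq w_j<n$. Let $A$ be any abelian group, and let $f:\Z^{2k}\to A$ have degree $\leq n$, with $f(a,0)=f(0,b)=0$. Let $P$ be the loop $\Z^k\times A$ with multiplication $(*)$. Extend functions on $P$ linearly to $\Z P$.
\begin{itemize}
\item[(i)] A function $(a,z)\mapsto h(a)$ with $h$ of degree $\leq d$ vanishes on $I^{d+1}$.
\item[(ii)] The function $(a,z)\mapsto z$ vanishes on $I^{n+1}$.
\end{itemize}
In particular $D_nP\subseteq A$ and $D_{n+1}P=1$.
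\end{lemma}

\begin{proof}
Let $\theta$ be the function considered, and put $d=n$ in case (ii). Let $x_i=(a^{(i)},z_i)$ for $i=1,\ldots,d+1$, and let $T$ be a bracketing. By Remark (\ref{remdegree}), $\theta(T(x_1,\ldots,x_{d+1}))$ is a function of degree $\leq d$ of the $a^{(i)}$, plus $\sum z_i$ in case (ii). It is therefore a sum of terms each of which depends on at most $d$ of the $x_i$.

The value of $\theta$ on $T(x_1-1,\ldots,x_{d+1}-1)$ is the alternating sum over all ways to replace some of the $x_i$ by the unit. Every such term cancels in this sum.

The last assertion follows by applying (i) to the coordinates $a_j$, and then (ii).
\end{proof}

\chapter{Free loops and $\Prim\Mag$}

\section{The theorem of Magnus and Witt for loops}

\begin{proposition}\label{propfree}
Let $F=F(X)$ with $X$ finite. For all $n\geq1$, the group $\gr_nF$ is free abelian of finite rank, and $D_{n+1}F=\gamma_{n+1}F$.
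\end{proposition}

\begin{proof}
\begin{itemize}
\item[1)] Let $Q=F/\gamma_{n+1}F$ and $A=\gr_nF$. By induction on $n$, Proposition (\ref{propcoord}) applies to $Q$. Lemma (\ref{lemkill}) shows that $D_{n+1}Q=1$. Hence $D_{n+1}F=\gamma_{n+1}F$.
\item[2)] The factor set of $Q$ has the form
\begin{equation*}
f(a,b)=\sum_{\alpha,\beta\neq0,\ |\alpha|+|\beta|\leq n}\binom a\alpha\binom b\beta f_{\alpha\beta},\qquad f_{\alpha\beta}\in A.
\end{equation*}
Choose a surjection $\tilde A\to A$ from a free abelian group of finite rank. Lift each $f_{\alpha\beta}$ to $\tilde A$, and define $\tilde f$ by the same formula. With $m$ and $\tilde f$, formula $(*)$ makes $\tilde Q=\Z^k\times\tilde A$ a loop, and the projection $\tilde Q\to Q$ is a surjective homomorphism.
\item[3)] By Lemma (\ref{lemkill}) and Remark (\ref{remmagnus}), $\gamma_{n+1}\tilde Q=1$ and $\gamma_n\tilde Q\subseteq\tilde A$. Lifting the generators of $Q$, we get a homomorphism $F\to\tilde Q$ which factors through a section $Q\to\tilde Q$. This section embeds $A=\gamma_nQ$ into $\tilde A$. Thus $A$ is free abelian.\qedhere
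\end{itemize}
\end{proof}

\begin{defn}\label{defhall}
For finite $X$ we can now choose a sequence $g_1,g_2,\ldots$ in $F$, with weights $w_1\leq w_2\leq\ldots$, which represents bases of all $\gr_nF$. Every $h\in F$ has integer coordinates $a(h)=(a_1,a_2,\ldots)$, such that $h\equiv s(a_1,\ldots,a_k)$ modulo $\gamma_NF$ if $g_1,\ldots,g_k$ are the elements of weight $<N$.

Let $\xi_j\in\Z\{X\}$ be the component of degree $w_j$ of $M(g_j)$. For a multi-index $\alpha=(\alpha_1,\ldots,\alpha_k,0,\ldots)$ put
\begin{equation*}
u^\alpha=\lambda_{g_k-1}^{\alpha_k}\cdots\lambda_{g_1-1}^{\alpha_1}(1)\in I^{|\alpha|},\qquad
\xi^\alpha=\lambda_{\xi_k}^{\alpha_k}\cdots\lambda_{\xi_1}^{\alpha_1}(1)\in\Z\{X\}.
\end{equation*}
Let $\theta_\alpha$ be the linear form on $\Z F$ with $\theta_\alpha(h)=\binom{a(h)}{\alpha}$. By Lemma (\ref{lemkill})(i), it vanishes on $I^{|\alpha|+1}$.
\end{defn}

\begin{lemma}\label{lembasis}
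The elements $\xi^\alpha$ form a basis of $\Z\{X\}$, and
\begin{equation*}
\Delta_a(\xi^\alpha)=\sum_{\beta\leq\alpha}\binom\alpha\beta\,\xi^\beta\otimes\xi^{\alpha-\beta}.
\end{equation*}
The $\xi_j$ form a basis of $\Prim\Z\{X\}$. For a prime $p$, the elements $\lambda_{\xi_j}^{p^e}(1)$, $e\geq0$, form a basis of $\Prim\F_p\{X\}$.
\end{lemma}

\begin{proof}
\begin{itemize}
\item[1)] Elements of $F$ that are congruent modulo $\gamma_NF$ have the same image in $\Z F/I^N$. On this quotient $\lambda_g=\mathrm{id}+\lambda_{g-1}$ with $\lambda_{g-1}$ nilpotent. The binomial series gives
\begin{equation*}
v\equiv\sum_{|\alpha|<N}\theta_\alpha(v)u^\alpha\pmod{I^N}
\end{equation*}
for $v\in F$, and hence for all $v\in\Z F$. On the other hand, $u^\alpha$ is the $\alpha$-th iterated difference at $0$ of the function $a\mapsto s(a)\in\Z F$. Thus $\theta_\beta(u^\alpha)=\delta_{\alpha\beta}$.

Since $\theta_\alpha$ vanishes on $I^{|\alpha|+1}$, it follows that the $u^\alpha$ with $|\alpha|=d$ represent a basis of $I^d/I^{d+1}$. Under Lemma (\ref{lemtrunc}) they correspond to the $\xi^\alpha$.
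\item[2)] The equation $\Delta(g_j)=g_j\otimes g_j$, read in degree $w_j$, shows that $\xi_j$ is primitive. Hence
\begin{equation*}
\Delta_a\circ\lambda_{\xi_j}=(\lambda_{\xi_j}\otimes\mathrm{id}+\mathrm{id}\otimes\lambda_{\xi_j})\circ\Delta_a,
\end{equation*}
and the formula for $\Delta_a(\xi^\alpha)$ follows.
\item[3)] Over any ring of coefficients, $\sum b_\alpha\xi^\alpha$ is thus primitive if and only if $b_0=0$ and $b_\alpha\binom\alpha\beta=0$ for all $\beta\leq\alpha$ with $\beta\neq0,\alpha$. Over $\Z$ this leaves $\alpha=\varepsilon_j$. Over $\F_p$ it leaves $\alpha=p^e\varepsilon_j$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{thmmagnus}
Let $F$ be the free loop on a set $X$, and let $n\geq1$.
\begin{itemize}
\item[(i)] We have $\gamma_nF=D_nF=\{h\in F:\ M(h)\equiv1\bmod\m^n\}$.
\item[(ii)] The component of degree $n$ of the Magnus map induces an isomorphism
\begin{equation*}
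\gamma_nF/\gamma_{n+1}F\ \cong\ \Prim_n\Z\{X\}.
\end{equation*}
In particular these quotients are free abelian.
\end{itemize}
The same holds for the free commutative loop, with the free unitary commutative magma algebra ($\Cmg$-algebra) in place of $\Z\{X\}$.
\end{thm}

\begin{proof}
For finite $X$, this is contained in Proposition (\ref{propfree}) and Lemmas (\ref{lemtrunc}) and (\ref{lembasis}). Each of $\gamma_nF$, $D_nF$ and $\Prim_n\Z\{X\}$ is the union of the corresponding objects for the finite subsets of $X$. This gives the general case.

For a commutative loop $Q$ we have $f_{\alpha\beta}=f_{\beta\alpha}$. In step 2) of the proof of Proposition (\ref{propfree}) we choose the lifts with the same symmetry. Then $\tilde Q$ is commutative, so the section in step 3) exists. The other arguments are unchanged.
\end{proof}

\begin{example}
Let $X=\{x\}$. There is no primitive element of degree $2$, and $\Prim_3$ is generated by $(xx)x-x(xx)$. Modulo $\m^4$,
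\begin{equation*}
M(x^{[a]})=1+ax+\binom a2xx+\binom a3x(xx).
\end{equation*}
It follows that $F/\gamma_4F$ is $\Z^2$ with the multiplication
\begin{equation*}
(a,z)(b,z')=\Bigl(a+b,\ z+z'+\binom a2b\Bigr).
\end{equation*}
\end{example}

\begin{defn}
Let $B=\Z F/I^{n+1}\cong\Z\{X\}/\m^{n+1}$, with augmentation ideal again denoted by $I$. The diagonal induces a ring homomorphism
\begin{equation*}
\Delta:B\to(B\otimes B)\Big/\sum_{a+b=n+1}I^a\otimes I^b.
\end{equation*}
Both rings are torsion-free. An element $G\in1+I$ is called group-like if $\Delta(G)=G\otimes G$.
\end{defn}

The next corollary is classical for free groups, cf.\ \cite{CFL}.

\begin{corollary}\label{corgrouplike}
The natural map from $F/\gamma_{n+1}F$ to the set of group-like elements of $B$ is bijective.
\end{corollary}

\begin{proof}
It is injective by Theorem (\ref{thmmagnus})(i). The group-like elements form a subloop of $1+I$, being the equalizer of two homomorphisms.

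If $G\in1+I^d$ is group-like, with $1\leq d\leq n$, then its component of degree $d$ is primitive for $\Delta_a$. By Theorem (\ref{thmmagnus})(ii) there is $h\in\gamma_dF$ with $h\ld G\in1+I^{d+1}$. Repeating this step proves surjectivity.
\end{proof}

\section{Ranks and identities}

Let $c_n$ be the number of planar binary trees with $n$ leaves. As in \cite{Ho}, the $\log$-Catalan numbers are defined by
$\sum c'_nt^n=t\frac{d}{dt}\log\bigl(1+\sum_{n\geq1}c_nt^n\bigr)$.

\begin{corollary}
If $F$ is the free loop on $m$ generators, then $\gamma_nF/\gamma_{n+1}F$ is free abelian of rank
\begin{equation*}
r_n=\frac1n\sum_{d\mid n}\mu(n/d)\,c'_d\,m^d.
\end{equation*}
\end{corollary}

\begin{proof}
By Lemma (\ref{lembasis}), $\prod_n(1-t^n)^{-r_n}=1+\sum c_nm^nt^n$. The logarithmic derivative gives $\sum_{d\mid n}dr_d=c'_nm^n$, and we apply M\"obius inversion.
\end{proof}

For $m=1$ the ranks are $1,0,1,3,9,27,\ldots$, and for $m=2$ they are $2,1,10,51,294,\ldots$ As dimensions of $\Prim_n\Q\{X\}$ these numbers are known, see \cite{Ho}, \cite{BHP}.

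\begin{remark}
We order multi-degrees componentwise. If $u$ is a basic word of multi-degree $\mathbf d$, then Remark (\ref{remmagnus}) shows by induction that
\begin{equation*}
M(u)=1+\bar u+(\text{terms of multi-degree}>\mathbf d),
\end{equation*}
with $\bar u$ of multi-degree $\mathbf d$. By Theorem (\ref{thmmagnus}), the polynomials $\bar u$ span $\Prim\Z\{X\}$ over $\Z$.

The commutator and the associator of loops yield the commutator and the associator $(\ ,\ ,\ )$ of rings. The deviation of the associator in its third argument yields
\begin{equation*}
(x_1,x_2,x_3x_4)-x_3(x_1,x_2,x_4)-x_4(x_1,x_2,x_3),
\end{equation*}
which is the operation $q$ of \cite{Ho}, Section 4.5 (cf.\ also \cite{SU}, \cite{MP}).
\end{remark}

The structure on $\gr L$ asked for in \cite{M1} is thus the one whose free objects are the modules $\Prim\Z\{Y\}$, in the following sense.

\begin{corollary}
Let $u_1,\ldots,u_r$ be basic words of multi-degree $\mathbf d$ in $Y=\{y_1,\ldots,y_k\}$, and let $b_i\in\Z$. The identity $\sum b_iu_i=0$ holds for homogeneous arguments in $\gr L$, for all loops $L$, if and only if $\sum b_i\bar u_i=0$ in $\Z\{Y\}$.
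\end{corollary}

\begin{proof}
The condition is necessary, as the case $L=F(Y)$ shows. Assume that it holds. Let $H$ be the subloop of all $h\in F(Y)$ such that $M(h)-1$ has only terms of multi-degree $>\mathbf d$. It contains $v=\lambda_{u_r}^{b_r}\cdots\lambda_{u_1}^{b_1}(1)$ and all basic words of multi-degree $>\mathbf d$.

By Theorem (\ref{thmmagnus})(ii), the class in $\gr_jF(Y)$ of an element of $H\cap\gamma_jF(Y)$ is an integer combination of such words of length $j$. As in Lemma (\ref{lemcover}), $v$ therefore lies in the subloop generated by these words and $\gamma_NF(Y)$, for every $N$. If we substitute elements of $\gamma_{n_i}L$ for the $y_i$, with $n_i\geq1$, the value of $v$ thus lies in $\gamma_{1+\sum d_in_i}L$. This is the asserted identity.
\end{proof}

\chapter{Dimension series of arbitrary loops}

\section{Integer coefficients}

We fix $n\geq1$ and put $\ell=\lcm(1,\ldots,n)$. For free loops $F$ we are going to construct a natural map from $\Z F/I^{n+1}$ back to $F/\gamma_{n+1}F$.

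\begin{defn}
Let $F$ be a free loop and $B=\Z F/I^{n+1}$. Let $\Log:\Z F\to\Q\otimes B$ be the \emph{linear} map given on $h\in F$ by
\begin{equation*}
\Log h=\sum_{k=1}^n\frac{(-1)^{k-1}}{k}\lambda_{h-1}^k(1).
\end{equation*}
(For groups this is the first Eulerian idempotent.) For $v\in\Z F$ we put
\begin{equation*}
E(v)=\sum_{k=0}^n\frac1{k!}\lambda_P^k(1),\qquad\text{where } P=\ell\cdot\Log v\in I\subset B.
\end{equation*}
\end{defn}

\begin{proposition}\label{propretract}
\begin{itemize}
\item[(i)] The element $E(v)$ depends only on the class of $v$ modulo $I^{n+1}$, and $E(1)=1$.
\item[(ii)] It lies in $B$ and is group-like.
\item[(iii)] The resulting map $E:\Z F\to F/\gamma_{n+1}F$ commutes with all homomorphisms between free loops.
\end{itemize}
\end{proposition}

\begin{proof}
\begin{itemize}
\item[1)] For a bracketing $T$, the element $\Log T(h_1,\ldots,h_{n+1})$ is a fixed non-associative polynomial in the $h_i-1$. By linearity, $\Log T(h_1-1,\ldots,h_{n+1}-1)$ is the sum of those terms of this polynomial that contain every $h_i-1$. They vanish in $\Q\otimes B$. Since also $\Log1=0$, we get (i).
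\item[2)] For every integer $t$, the element $h^{[t]}=\sum_k\binom tk\lambda_{h-1}^k(1)$ is group-like. This is a polynomial identity in $t$, and its linear term says that $\Log h$ is primitive for $\Delta$. Hence $P$ is primitive, and
$\Delta\circ\lambda_P=(\lambda_P\otimes\mathrm{id}+\mathrm{id}\otimes\lambda_P)\circ\Delta$.
Exponentiating, we see that $E(v)$ is group-like in $\Q\otimes B$.
\item[3)] We show that $\lambda_P^k(1)\in k!\,B$ for $k\leq n$. Let $p\leq k$ be a prime, and let $q$ be the largest power of $p$ with $q\leq n$. For $j<q$ the integer $\ell/j$ is divisible by $p$. For $j\geq q$ we have $\lambda_{h-1}^j(1)\in I^q$. Therefore
\begin{equation*}
P=pP'+P''\qquad\text{with } P'\in I,\ P''\in I^q.
\end{equation*}
Since $pq>n$, a product with $p$ or more factors $P''$ is zero. Thus $\lambda_P^k(1)$ is divisible by $p^{k-p+1}$. The exponent of $p$ in $k!$ is at most
\begin{equation*}
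\frac{k-1}{p-1}=1+\frac{k-p}{p-1}\leq k-p+1.
\end{equation*}
This proves (ii).
\item[4)] By Corollary (\ref{corgrouplike}), $E(v)$ is the image of a unique element of $F/\gamma_{n+1}F$. The definition of $E$ does not refer to a basis of $F$, and (iii) follows.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{thmexponent}
Let $n\geq1$ and $\ell=\lcm(1,\ldots,n)$. There is a loop word $W(x)$ in one variable, equal to $x^\ell$ in groups, such that
\begin{equation*}
W(g)\in\gamma_{n+1}L\qquad\text{for every loop $L$ and every } g\in D_{n+1}L.
\end{equation*}
Consequently:
\begin{itemize}
\item[(i)] For $1\leq i\leq n$, the abelian group $(D_{n+1}L\cap\gamma_iL)/(D_{n+1}L\cap\gamma_{i+1}L)$ is annihilated by $\ell$.
\item[(ii)] If $\gr_1L,\ldots,\gr_nL$ have no $p$-torsion for the primes $p\leq n$, then $D_{n+1}L=\gamma_{n+1}L$.
\item[(iii)] If $L$ is a group, or more generally if each element of $L$ generates a group, then the exponent of $D_{n+1}L/\gamma_{n+1}L$ divides $\ell$.
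\end{itemize}
\end{thm}

\begin{proof}
\begin{itemize}
\item[1)] Let $W\in F(x)$ represent $E(x)$. We have $M(W)\equiv1+\ell x$ modulo $\m^2$, so the image of $W$ in the infinite cyclic group is $x^\ell$. By Proposition (\ref{propretract})(iii), $E(h)$ is represented by $W(h)$ for every element $h$ of every free loop.
\item[2)] Choose a surjection $\pi:F\to L$ from a free loop, and $h\in F$ with $\pi(h)=g$. The map $\pi$ sends $I^{n+1}\subset\Z F$ onto $I^{n+1}\subset\Z L$. Hence there is $v\in1+I^{n+1}\subset\Z F$ with $\pi(v)=\pi(h)$. By Proposition (\ref{propretract})(i), $E(v)=1$.
\item[3)] Let $F'$ be the free loop on the set of all pairs $(y,z)\in F\times F$ with $\pi(y)=\pi(z)$. The two projections define homomorphisms $d_0,d_1:F'\to F$ with $\pi d_0=\pi d_1$.

The kernel of $\Z F\to\Z L$ is spanned by the differences $y-z$ of such pairs. Write $v-h=\sum b_i(y_i-z_i)$ and put
\begin{equation*}
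v'=(h,h)+\sum b_i\bigl((z_i,y_i)-(z_i,z_i)\bigr)\in\Z F'.
\end{equation*}
Then $d_0(v')=h$ and $d_1(v')=v$. In $L/\gamma_{n+1}L$ we obtain
\begin{equation*}
W(g)=\pi E(h)=\pi d_0E(v')=\pi d_1E(v')=\pi E(v)=1.
\end{equation*}
\item[4)] Assertion (iii) is now immediate. If $g\in\gamma_iL$, then the class of $W(g)$ in the group $\gr_iL$ is $\ell$ times the class of $g$. This gives (i). The groups in (i) embed into the $\gr_iL$, which gives (ii).\qedhere
\end{itemize}
\end{proof}

\section{Characteristic $p$}

For a field $K$ of characteristic $p$, the powers of the augmentation ideal of $KL$ arise from those of $\F_pL$ by extension of scalars. Thus $D_n(L,K)=D_n(L,\F_p)$, and we denote this subloop by $D^p_nL$. From now on $I$ is the augmentation ideal of $\F_pL$.

\begin{defn}
Let $Z_nL$ be the normal subloop of $L$ generated by the elements
\begin{equation*}
g^{[p^e]},\qquad g\in\gamma_iL,\quad i\geq1,\ e\geq0,\ ip^e\geq n.
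\end{equation*}
By a \emph{$p$-loop} we mean a finite loop of $p$-power order which has a central series.
\end{defn}

\begin{remark}\label{remcharp}
The map $g\mapsto g-1$ embeds $D^p_nL/D^p_{n+1}L$ into the additive group $I^n/I^{n+1}$. This quotient is central in $L/D^p_{n+1}L$, because $I\,I^n+I^nI\subseteq I^{n+1}$.

In $\F_pL$ we have $g^{[p^e]}=1+\lambda_{g-1}^{p^e}(1)$. Hence $\gamma_nL\subseteq Z_nL\subseteq D^p_nL$.
\end{remark}

The first assertion of the next lemma is due to Bruck \cite{Br}.

\begin{lemma}\label{lemploop}
For a $p$-loop $L$, the group $\Mlt L$ generated by the left and right multiplications is a $p$-group, and $I^N=0$ for large $N$.
\end{lemma}

\begin{proof}
Let $A\neq1$ be a central subloop. An element of the kernel of $\Mlt L\to\Mlt(L/A)$ has the form $x\mapsto x\,\varphi(xA)$ with $\varphi:L/A\to A$. So this kernel embeds into the $p$-group $A^{L/A}$, and the first assertion follows by induction.

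The augmentation ideal of the group algebra $\F_p[\Mlt L]$ is then nilpotent. Hence there is a number $k$ such that any $k$ successive multiplications by elements of $I$ give zero. A binary tree with more than $2^k$ leaves has height $>k$, so $I^N=0$ for $N>2^k$.
\end{proof}

\begin{lemma}\label{lemrestricted}
Let $X$ be finite, and let $\eta_1,\eta_2,\ldots$ be any homogeneous basis of $\Prim\F_p\{X\}$. Then the elements $\eta^\alpha=\cdots\lambda_{\eta_2}^{\alpha_2}\lambda_{\eta_1}^{\alpha_1}(1)$ with $0\leq\alpha_j<p$ form a basis of $\F_p\{X\}$.
\end{lemma}

\begin{proof}
The formula for $\Delta_a$ in Lemma (\ref{lembasis}) also holds for the $\eta^\alpha$. We prove their linear independence by induction on the length $\sum\alpha_j$. It is clear for lengths $\leq1$.

Let $\sum b_\alpha\eta^\alpha=0$ be a relation with lengths $\leq k$, where $k\geq2$. Then $b_0=0$. We apply $u\mapsto\Delta_a(u)-u\otimes1-1\otimes u$, which leaves only tensor factors of length $<k$. For $\alpha$ of length $k$ with $\alpha_j\neq0$, the coefficient of $\eta_j\otimes\eta^{\alpha-\varepsilon_j}$ is $\alpha_jb_\alpha$. Thus $b_\alpha=0$.

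By Lemma (\ref{lembasis}), the degrees of the $\eta$'s are the numbers $w_jp^e$. The generating series of the $\eta^\alpha$ is therefore
\begin{equation*}
\prod_j\prod_{e\geq0}\frac{1-t^{w_jp^{e+1}}}{1-t^{w_jp^e}}=\prod_j\frac1{1-t^{w_j}},
\end{equation*}
and this is the Hilbert series of $\F_p\{X\}$.
\end{proof}

\begin{thm}\label{thmjennings}
Let $L$ be any loop, and let $K$ be a field of characteristic $p$.
\begin{itemize}
\item[(i)] For all $n\geq1$ we have $D_n(L,K)=Z_nL$.
\item[(ii)] If $L$ is finitely generated and $Z_jL/Z_{j+1}L$ has order $p^{d_j}$, then
\begin{equation*}
\sum_{n\geq0}\dim(I^n/I^{n+1})\,t^n=\prod_{j\geq1}\Bigl(\frac{1-t^{pj}}{1-t^j}\Bigr)^{d_j}.
\end{equation*}
\end{itemize}
\end{thm}

\begin{proof}
Let $F=F(X)$ with $X$ finite. We use the notation of (\ref{defhall}).
\begin{itemize}
\item[1)] We show that $D^p_dF/D^p_{d+1}F\cong\Prim_d\F_p\{X\}$. For $h\in D^p_dF$, the class of $h-1$ in $I^d/I^{d+1}$ is primitive. For $h=g_j^{[p^e]}$ with $w_jp^e=d$, this class is $\lambda_{\xi_j}^{p^e}(1)$. By Lemma (\ref{lembasis}) these elements form a basis, which proves the claim.

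It also follows that $D^p_dF$ is generated by $Z_dF$ and $D^p_{d+1}F$. Hence $D^p_nF$ is generated by $Z_nF$ and $D^p_NF$, for every $N\geq n$.

\item[2)] We show that $D^p_nF=Z_nF$. The images of the $\gamma_iF$ form a central series of $F/Z_nF$, with finitely generated factors of $p$-power exponent. So $F/Z_nF$ is a $p$-loop. By Lemma (\ref{lemploop}) there is an $e$ such that $\lambda_g^{p^e}$ acts trivially on it, for all $g$.

Let $N=np^e$ and $h\in D^p_NF$. Then $\theta_\alpha(h)\equiv0\bmod p$ for $0<|\alpha|<N$. If $w_j<n$, the coordinate $a_j$ of $h$ thus fulfills $\binom{a_j}{p^i}\equiv0\bmod p$ for all $i<e$. By Lucas' theorem $p^e$ divides $a_j$. Since $h\equiv s(a_1,\ldots,a_k)$ modulo $\gamma_nF$, where $g_1,\ldots,g_k$ are the elements of weight $<n$, we get $h\in Z_nF$. Together with 1), this proves the claim.

\item[3)] Let $\pi:F\to L$ be surjective, and put $L_d=\pi(D^p_dF)$. By 2), $L_d\subseteq Z_dL\subseteq D^p_dL$. We are going to show that $D^p_nL=L_n$. Passing to $L/L_n$, we may assume that $L_n=1$. Then $L$ is a $p$-loop, with central series $(L_d)$.

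Choose elements $h_1,h_2,\ldots$ of $F$, with non-decreasing weights, such that those of weight $d$ represent a basis of $D^p_dF/D^p_{d+1}F$. Every class in the kernel of the map to $L_d/L_{d+1}$ has a representative in $\ker\pi$. So we can arrange that some of the $h_j$ lie in $\ker\pi$, while the others are mapped to bases of the $L_d/L_{d+1}$. Let $\bar h_1,\ldots,\bar h_r$ be the images of the latter, in the given order, and put
\begin{equation*}
v^\alpha=\lambda_{\bar h_r-1}^{\alpha_r}\cdots\lambda_{\bar h_1-1}^{\alpha_1}(1)\in I^{|\alpha|},\qquad0\leq\alpha_j<p.
\end{equation*}

\item[4)] Each element of $L$ is uniquely of the form $\lambda_{\bar h_r}^{a_r}\cdots\lambda_{\bar h_1}^{a_1}(1)$ with $0\leq a_j<p$, as one sees along the central series. These elements are related to the $v^\alpha$ by a unitriangular matrix. So the $v^\alpha$ form a basis of $\F_pL$.

By 1) and Lemma (\ref{lemrestricted}), the ideal $I^d$ of $\F_pF$ is spanned modulo $I^N$ by the analogous monomials in all $h_j-1$ that have weight $\geq d$. A monomial with a factor $h_j-1$, $h_j\in\ker\pi$, is mapped to zero. So is $I^N$ for large $N$, by Lemma (\ref{lemploop}). Hence, for every $d$, the ideal $I^d$ of $\F_pL$ has the basis $\{v^\alpha:|\alpha|\geq d\}$.

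In particular, the $\bar h_j-1$ of weight $d$ are linearly independent modulo $I^{d+1}$. This means that $L_d\cap D^p_{d+1}L=L_{d+1}$ for all $d$. Therefore $D^p_nL=L_n$.

\item[5)] We have proved (i) for finitely generated loops. In an arbitrary loop, an element of $D^p_nL$ lies in $D^p_nL'=Z_nL'\subseteq Z_nL$ for some finitely generated subloop $L'$. This gives (i) in general.

The algebra $\F_pL/I^n$ does not change if $L$ is replaced by $L/D^p_nL$. Counting the basis found in 4) thus proves (ii) modulo $t^n$, for every $n$.\qedhere
\end{itemize}
\end{proof}

\end{document}
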